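\documentclass[acmsmall,screen,nonacm]{acmart}
\setcopyright{none}
\usepackage{enumitem}

\theoremstyle{acmplain}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{acmdefinition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sk}{\mathbb{S}}
\newcommand{\Orbs}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Gsyn}{G_{\mathrm{syn}}}
\newcommand{\Gsem}{G_{\mathrm{sem}}}

\title{A Short Proof of Lex-leader Symmetry Breaking for Dependency Quantified Boolean Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lex-leader constraints are the classical means of removing symmetry from a Boolean formula. Seip, Hofstadler, Kauers and Seidl extended them to dependency quantified Boolean formulas (DQBF), with a proof that transforms Skolem functions and glues them along dependency clusters. We give a short, self-contained proof of their theorem in full, including the bound on the CNF encoding. We write an interpretation as a table of assignments and apply a symmetry to exactly those rows that violate its constraint. Each such row stays in its orbit and becomes smaller, so the only point to check is that the new table respects the dependencies. The argument also covers constraints that fail the lex-permissibility hypothesis of the original theorem.
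\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Symmetry breaking} adds constraints to a formula so that a solver need not visit every member of a class of equivalent candidate solutions. For SAT, the standard choice is the \emph{lex-leader} constraint of Crawford et al.~\cite{CGLR96}, which demands that an assignment be no larger than its image under a symmetry, and which has a compact clausal form~\cite{ASM06}. Kauers and Seidl~\cite{KS18} proved a version for quantified Boolean formulas, where candidate solutions are strategy trees and symmetries may substitute arbitrary formulas for variables.

\emph{Dependency quantified Boolean formulas (DQBF)}~\cite{PRA01} specify, for each existential variable, which universal variables it may read. These sets need not be nested, and lex-leader constraints can then turn a true formula into a false one. Seip et al.~\cite{SHKS} found a sufficient condition for soundness, called \emph{lex-permissibility}. Their main result~\cite[Theorem~39]{SHKS} states that any conjunction of lex-permissible constraints is a symmetry breaker and has a small CNF encoding.

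\paragraph{Motivation and outline.}
The only proof of this theorem that we know is the original one. It first lets a symmetry $g$ act on interpretations. Given an interpretation $s$ and an assignment at which a constraint fails, it forms the dependency cluster of that assignment, proves the cluster invariant, and glues $g(s)$ to $s$ along it. Two further arguments show that the result lies in the semantic orbit of $s$ and that it precedes $s$ in a lexicographic order on interpretations \cite[Propositions~14, 26, 31 and Lemmas~30, 36, 37]{SHKS}.

We replace this construction by one map on single assignments, the \emph{shift}: apply $g$ if the constraint is violated, and do nothing otherwise. The shift depends on no interpretation and on no choice of cluster. By its definition, it keeps each assignment in its orbit and lowers each violating one, so the two further arguments disappear, together with invariant sets and gluing. It remains to show that the shift respects dependencies. This comes down to two facts about the constraint for a variable $y_j$: every variable that reads at least what $y_j$ reads can tell whether the constraint is violated, and every other existential variable is left untouched, as are its inputs. The paper is arranged as follows.

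\begin{enumerate}[label=(\roman*)]
\item Section~\ref{sec:prelim} fixes notation and describes interpretations as tables.
\item Section~\ref{sec:symm} recalls the symmetries of~\cite{SHKS} and restates them in terms of tables.
\item Section~\ref{sec:lex} introduces the shift, proves the theorem (Theorem~\ref{thm:main}), and notes that the proof works under a weaker hypothesis. Appendix~\ref{app:cnf} proves the size bound.
\end{enumerate}

The theorem and the definitions in its statement are due to~\cite{SHKS}. From there we also keep the calculation in Lemma~\ref{lem:adm}, the case distinction by the relative position of two dependency sets, and the idea of the encoding. Choosing a minimal interpretation and reaching it by a transposition goes back to~\cite{KS18,SHKS}, and the interpretation built by hand in \cite[Example~44]{SHKS} turns out to be a shift. Repairing just the violating assignments is the principle behind substitution redundancy~\cite{BT21} and dominance~\cite{BGMN23}, and behind the conditional updates of Skolem functions for QRAT and DQRAT~\cite{HSB14,Bli20}. The name ``shift'' and its use with a weight function come from extremal set theory~\cite{EKR61}, and our tables are the teams of dependence logic~\cite{Vaa07}. No result of these works is assumed below.

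\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$.

\subsection{Boolean Algebras}

For a finite set $V$ of variables, $\A(V)$ is the set of assignments $p\colon V\to\{0,1\}$, and $\B(V)$ is the Boolean algebra of formulas over $V$ up to equivalence. The value of $\chi\in\B(V)$ at $p$ is $[\chi]_p$. For $W\subseteq V$, the subalgebra $\B(W)$ consists of the formulas whose value depends only on the variables in $W$. The least $W$ with $\chi\in\B(W)$ is the \emph{support} $\supp(\chi)$.

An automorphism $g$ of $\B(V)$ substitutes the formula $g(v)$ for each variable $v$. It acts on assignments by $\hat g(p)(v):=[g(v)]_p$, and
\begin{equation}\label{eq:eval}
[\chi]_{\hat g(p)}=[g(\chi)]_p\qquad\text{for all }\chi\in\B(V),
\end{equation}
because both sides are homomorphisms in $\chi$ and coincide on variables. In particular $\widehat{g\circ h}=\hat h\circ\hat g$. So when $g$ ranges over a group of automorphisms, the maps $\hat g$ form a group of permutations of $\A(V)$.

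\subsection{Dependency Quantified Boolean Formulas}

\paragraph{Syntax.}
Let $X$ and $Y=\{y_1,\dots,y_k\}$ be disjoint finite sets of variables, and put $V=X\cup Y$. A DQBF $\Phi=P.\varphi$ consists of a \emph{matrix} $\varphi\in\B(V)$ and a \emph{prefix}
\[
P=\forall X\,\exists y_1(D_1)\cdots\exists y_k(D_k),\qquad D_1,\dots,D_k\subseteq X.
\]
We write $D_i\parallel D_j$ if neither set contains the other. As in~\cite{SHKS}, the prefix is taken to be \emph{topologically ordered}: $D_i\subsetneq D_j$ implies $i<j$.

\paragraph{Semantics.}
An \emph{interpretation} is a tuple $s=(s_1,\dots,s_k)$ of Skolem functions $s_i\colon\A(D_i)\to\{0,1\}$, and $\Sk(P)$ is the set of all interpretations. Each $\sigma\in\A(X)$ extends to $\sigma_s\in\A(V)$ by $\sigma_s(y_i)=s_i(\sigma|_{D_i})$. We call
\[
T(s):=\{\sigma_s\mid\sigma\in\A(X)\}
\]
the \emph{table} of $s$, and its elements \emph{rows}. If every row satisfies $\chi$, we write $[P.\chi]_s=1$ and call $s$ a \emph{model} of $P.\chi$. A DQBF is \emph{true} if it has a model.

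A set $T\subseteq\A(V)$ is the table of some interpretation if and only if $|T|=2^{|X|}$ and, for all $p,q\in T$ and $i\in[k]$,
\begin{enumerate}[label=(T\arabic*)]
\item if $p$ and $q$ agree on $X$, then $p=q$;
\item if $p$ and $q$ agree on $D_i$, then they agree on $y_i$.
\end{enumerate}
Indeed, the count and (T1) say that each $\sigma\in\A(X)$ extends to exactly one row, and (T2) says that the $y_i$-entry of this row is a function of $\sigma|_{D_i}$.

\section{Symmetries of DQBF}\label{sec:symm}

\subsection{Syntactic Symmetries}

\begin{defi}[Syntactic symmetry group]\label{def:syn}
An automorphism $g$ of $\B(V)$ is \emph{prefix-admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $g(x)\in\B(X)$ for all $x\in X$, and $g(y)\in\B(Y)$ for all $y\in Y$;
\item $g^{-1}(x)\in\B(D_i)$ whenever $y_\ell\in\supp(g(y_i))$ and $x\in D_\ell$.
\end{enumerate}
A \emph{syntactic symmetry group} of $P.\varphi$ is a group of prefix-admissible automorphisms that fix $\varphi$.
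\end{defi}

From now on $\Gsyn$ is such a group, and an \emph{orbit} is an orbit of the maps $\hat g$, $g\in\Gsyn$, on $\A(V)$. Admissibility ensures that (T1) and (T2) survive when $\hat g$ is applied to both rows.

\begin{lem}\label{lem:adm}
Let $g\in\Gsyn$, and let $p,q$ be rows of a table. If $\hat g(p)$ and $\hat g(q)$ agree on $X$, then $p=q$. If they agree on $D_i$, then they agree on $y_i$.
\end{lem}

\begin{proof}
By~\eqref{eq:eval} we have $p(x)=[g^{-1}(x)]_{\hat g(p)}$, and likewise for $q$. In the first case, (A1) for $g^{-1}\in\Gsyn$ therefore shows that $p$ and $q$ agree on $X$, so $p=q$. In the second case, (A2) shows that $p$ and $q$ agree on $D_\ell$, and hence on $y_\ell$, for each $y_\ell\in\supp(g(y_i))$. Since $g(y_i)\in\B(Y)$, it follows that $[g(y_i)]_p=[g(y_i)]_q$.
\end{proof}

\subsection{Semantic Symmetries}

By (A1), the rule $\hat g(\sigma)(x)=[g(x)]_\sigma$ also defines $\hat g$ on $\A(X)$.

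\begin{defi}[Associated semantic symmetry group]\label{def:sem}
A permutation $f$ of $\Sk(P)$ belongs to $\Gsem$ if for all $s\in\Sk(P)$ and $\sigma\in\A(X)$ there is a $g\in\Gsyn$ with $\hat g(\sigma)_{f(s)}=\hat g(\sigma_s)$.
\end{defi}

Since $\hat g(\sigma_s)$ extends $\hat g(\sigma)$, this equation just says that $\hat g(\sigma_s)$ is a row of $T(f(s))$. Let $\Orbs(s)$ be the set of orbits that meet $T(s)$. For a permutation $f$ of $\Sk(P)$, the definition then reads
\begin{equation}\label{eq:sem}
f\in\Gsem\quad\Longleftrightarrow\quad\Orbs(s)\subseteq\Orbs(f(s))\ \text{ for all }s\in\Sk(P).
\end{equation}

\begin{rem}\label{rem:group}
Summing cardinalities over all $s$ shows that the inclusions in~\eqref{eq:sem} are equalities. Thus $\Gsem$ is the group of all permutations that preserve $\Orbs$. It maps models of $P.\varphi$ to models, because $\varphi$ is constant on orbits by~\eqref{eq:eval}.
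\end{rem}

\section{Lex-leader Symmetry Breaking}\label{sec:lex}

\subsection{Symmetry Breakers}

\begin{defi}[Conjunctive symmetry breaker]
A formula $\psi\in\B(V)$ is a \emph{conjunctive symmetry breaker} with respect to $\Gsem$ if for each $s\in\Sk(P)$ some $f\in\Gsem$ satisfies $[P.\psi]_{f(s)}=1$.
\end{defi}

For such a $\psi$, Remark~\ref{rem:group} shows that $P.\varphi$ is true exactly when $P.(\varphi\wedge\psi)$ is. The lex-leader constraint of a pair $(j,g)\in[k]\times\Gsyn$ is
\[
\psi_{j,g}:=\Bigl(\bigwedge_{x\in D_j}(x\leftrightarrow g(x))\wedge\bigwedge_{i<j}(y_i\leftrightarrow g(y_i))\Bigr)\to\bigl(y_j\to g(y_j)\bigr).
\]
An assignment $p$ \emph{violates} $\psi_{j,g}$, meaning $[\psi_{j,g}]_p=0$, if and only if
\begin{equation}\label{eq:viol}
p\text{ and }\hat g(p)\text{ agree on }D_j\cup\{y_1,\dots,y_{j-1}\},\qquad p(y_j)=1,\qquad\hat g(p)(y_j)=0.
\end{equation}

\begin{defi}[Lex-permissible pair]
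The pair $(j,g)$ is \emph{lex-permissible} if $\psi_{j,g}=\top$, or if
\begin{enumerate}[label=(L\arabic*)]
\item $g(x)\in\B(D_j)$ for all $x\in D_j$, and
\item whenever $D_i\parallel D_j$, the map $g$ fixes $y_i$ and each variable in $D_i\setminus D_j$.
\end{enumerate}
\end{defi}

\subsection{Shifting a Table}

We first prove the two facts announced in the introduction.

\begin{lem}\label{lem:two}
Let $(j,g)$ be lex-permissible.
\begin{enumerate}[label=(\roman*)]
\item If two rows of a table agree on $D_j$, then both or neither violate $\psi_{j,g}$.
\item If $p$ violates $\psi_{j,g}$ and $D_j\not\subseteq D_i$, then $p$ and $\hat g(p)$ agree on $D_i\cup\{y_i\}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\psi_{j,g}=\top$ there are no violations, so assume (L1) and (L2).

(i) Let $p,q$ be the two rows. By (L1), $\hat g(p)$ and $\hat g(q)$ also agree on $D_j$. So $x$ and $g(x)$ each take the same value at $p$ as at $q$ when $x\in D_j$. By (T2) and Lemma~\ref{lem:adm}, so do $y_i$ and $g(y_i)$ when $D_i\subseteq D_j$. The only other parts of $\psi_{j,g}$ are the comparisons $y_i\leftrightarrow g(y_i)$ with $i<j$ and $D_i\not\subseteq D_j$. For these the topological order gives $D_i\parallel D_j$, so they equal $\top$ by (L2).

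(ii) If $D_i\subsetneq D_j$, then $i<j$ and \eqref{eq:viol} applies. Otherwise $D_i\parallel D_j$. Then \eqref{eq:viol} gives agreement on $D_i\cap D_j$, and (L2) gives the rest.
\end{proof}

\begin{defi}[Shift]
The \emph{shift} of $p\in\A(V)$ with respect to $(j,g)$ is
\[
p^*:=\begin{cases}\hat g(p)&\text{if $p$ violates $\psi_{j,g}$,}\\ p&\text{otherwise.}\end{cases}
\]
\end{defi}

\begin{lem}[Shifting]\label{lem:shift}
If $(j,g)$ is lex-permissible and $T$ is a table, then $T^*:=\{p^*\mid p\in T\}$ is a table.
\end{lem}

\begin{proof}
Let $p,q\in T$, and suppose that $p^*$ and $q^*$ agree on $D_j$. The shift never changes the values on $D_j$, by~\eqref{eq:viol}, so $p$ and $q$ agree there too. Lemma~\ref{lem:two}(i) now gives
\[
(p^*,q^*)=(p,q)\qquad\text{or}\qquad(p^*,q^*)=(\hat g(p),\hat g(q)).
\]
Use (T1) and (T2) in the first case, and Lemma~\ref{lem:adm} in the second. In either case, agreement of $p^*$ and $q^*$ on $X$ implies $p=q$, and their agreement on $D_i$ implies agreement on $y_i$. Since $D_j\subseteq X$, this proves $|T^*|=|T|$ and (T1) for $T^*$. It also proves (T2) for every $i$ with $D_j\subseteq D_i$.

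For every other $i$, the shift changes no value on $D_i\cup\{y_i\}$ by Lemma~\ref{lem:two}(ii), so $T^*$ inherits (T2) from $T$.
\end{proof}

\begin{ex}
Take $\forall x_1,x_2\,\exists y_1(\{x_1\})\,\exists y_2(\{x_1,x_2\}).\,(y_2\leftrightarrow(x_2\oplus y_1))$, and let $g$ negate $x_2$ and $y_1$. Then $\psi_{1,g}=\neg y_1$. The model $(x_1,\,x_1\oplus x_2)$ has two violating rows. Listing the entries as $x_1x_2|y_1y_2$, the shift acts by
\[
00|00\mapsto00|00,\qquad 01|01\mapsto01|01,\qquad 10|11\mapsto11|01,\qquad 11|10\mapsto10|00,
\]
which yields the table of the model $(0,\,x_2)$.
\end{ex}

\subsection{Local Lex-leader Symmetry Breaker}

\begin{thm}[Seip, Hofstadler, Kauers and Seidl]\label{thm:main}
Let $P.\varphi$ be a DQBF with topologically ordered prefix, let $\Gsyn$ be a syntactic symmetry group of it, and let $\Gsem$ be the associated semantic symmetry group. For any set $\Lambda\subseteq[k]\times\Gsyn$ of lex-permissible pairs,
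\[
\psi:=\bigwedge_{(j,g)\in\Lambda}\psi_{j,g}
\]
is a conjunctive symmetry breaker with respect to $\Gsem$. If $r$ distinct symmetries occur in $\Lambda$, and the images $g(v)$ occurring in $\psi$ are given by circuits with $S$ gates altogether, then $\psi$ has a CNF encoding of size $O(r(|X|+|Y|)+S)$.
\end{thm}

\begin{proof}
Let the \emph{weight} of a row $p$ be the integer with binary digits $p(y_1)\cdots p(y_k)$, most significant first, and let the weight of a table be the sum over its rows. Given $s\in\Sk(P)$, choose among all $t\in\Sk(P)$ with $\Orbs(t)=\Orbs(s)$ one whose table $T$ has least weight.

Suppose that a row of $T$ violates $\psi_{j,g}$ for some $(j,g)\in\Lambda$. By Lemma~\ref{lem:shift}, the shift $T^*$ with respect to $(j,g)$ is again a table. It meets the same orbits as $T$, since $p^*$ is $p$ or $\hat g(p)$. It has smaller weight, since the shift lowers the weight of each violating row by~\eqref{eq:viol} and fixes all other rows. This contradicts the choice of $t$, so $[P.\psi]_t=1$.

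The permutation of $\Sk(P)$ that swaps $s$ with $t$ and fixes everything else preserves $\Orbs$, so it lies in $\Gsem$ by~\eqref{eq:sem}. Hence $\psi$ is a conjunctive symmetry breaker. The size bound is proved in Appendix~\ref{app:cnf}.
\end{proof}

\subsection{Beyond Lex-permissibility}

Lemma~\ref{lem:shift} and Appendix~\ref{app:cnf} use lex-permissibility only through Lemma~\ref{lem:two}. Theorem~\ref{thm:main} therefore holds for every set of pairs that satisfy the two conclusions of that lemma. This hypothesis is strictly weaker, as an example treated separately in \cite[Example~44]{SHKS} shows.

\begin{ex}
Let $D_1=\{x_1\}$, $D_2=\{x_1,x_2\}$ and $D_3=\{x_1,x_3\}$. Let $g$ send $y_2$ to $y_1\oplus y_2$ and $y_3$ to $\neg y_3$, and fix all other variables. Then $\psi_{3,g}=y_1\vee\neg y_3$, and $(3,g)$ is not lex-permissible because $g$ moves $y_2$. Nevertheless, conclusion~(i) of Lemma~\ref{lem:two} holds because $D_1\subseteq D_3$. Conclusion~(ii) holds because a violating assignment has $y_1=0$, so that $\hat g$ changes only its value at $y_3$.
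\end{ex}

\section{Conclusion}

We proved the lex-leader theorem for DQBF by working with the rows of an interpretation one at a time. In this view a semantic orbit is determined by the orbits of the rows, progress is measured by a sum over the rows, and the dependency sets enter only in checking that a shifted table is a table. The resulting sufficient condition is wider than lex-permissibility. We do not claim that it is necessary, and the syntactic characterisation of sound pairs asked for in \cite[Remark~45]{SHKS} remains open.

\begin{thebibliography}{99}

\bibitem{ASM06}
F.~A. Aloul, K.~A. Sakallah, and I.~L. Markov.
Efficient symmetry breaking for Boolean satisfiability.
\emph{IEEE Transactions on Computers} 55(5):549--558, 2006.

\bibitem{Bli20}
J.~Blinkhorn.
Simulating DQBF preprocessing techniques with resolution asymmetric tautologies.
ECCC Report TR20-112, 2020.

\bibitem{BGMN23}
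B.~Bogaerts, S.~Gocht, C.~McCreesh, and J.~Nordstr\"om.
Certified dominance and symmetry breaking for combinatorial optimisation.
\emph{Journal of Artificial Intelligence Research} 77, 2023. arXiv:2203.12275.

\bibitem{BT21}
S.~Buss and N.~Thapen.
DRAT and propagation redundancy proofs without new variables.
\emph{Logical Methods in Computer Science} 17(2), 2021. arXiv:1909.00520.

\bibitem{CGLR96}
J.~Crawford, M.~Ginsberg, E.~Luks, and A.~Roy.
Symmetry-breaking predicates for search problems.
In \emph{Proc.\ KR}, pages 148--159, 1996.

\bibitem{EKR61}
P.~Erd\H{o}s, C.~Ko, and R.~Rado.
Intersection theorems for systems of finite sets.
\emph{Quarterly Journal of Mathematics} 12:313--320, 1961.

\bibitem{HSB14}
M.~J.~H. Heule, M.~Seidl, and A.~Biere.
Efficient extraction of Skolem functions from QRAT proofs.
In \emph{Proc.\ FMCAD}, 2014.

\bibitem{KS18}
M.~Kauers and M.~Seidl.
Symmetries of quantified Boolean formulas.
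In \emph{Proc.\ SAT}, 2018. arXiv:1802.03993.

\bibitem{PRA01}
G.~Peterson, J.~Reif, and S.~Azhar.
Lower bounds for multiplayer noncooperative games of incomplete information.
\emph{Computers \& Mathematics with Applications} 41:957--992, 2001.

\bibitem{SHKS}
P.~Seip, C.~Hofstadler, M.~Kauers, and M.~Seidl.
Symmetries of dependency quantified Boolean formulas.
arXiv:2410.15848, first posted 2024. Numbering refers to the revised version.

\bibitem{Tse68}
G.~S. Tseitin.
On the complexity of derivation in propositional calculus.
In \emph{Studies in Constructive Mathematics and Mathematical Logic, Part II}, pages 115--125, 1968.

\bibitem{Vaa07}
J.~V\"a\"an\"anen.
\emph{Dependence Logic}.
Cambridge University Press, 2007.

\end{thebibliography}

\appendix

\section{CNF encoding}\label{app:cnf}

A \emph{CNF encoding} of $\psi$ is a CNF $C$ together with a prefix $P^+$ that adds fresh existential variables to $P$, such that forgetting these variables maps the models of $P^+.C$ bijectively onto the models of $P.\psi$. The same then holds with $\varphi$ conjoined on both sides. The \emph{size} of $C$ is its number of literal occurrences, and gates have fan-in at most two. For $\Lambda=\varnothing$ we take the empty CNF. Otherwise we follow the idea of \cite[Appendix~A.1]{SHKS} and make the antecedents for each symmetry nested.

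\paragraph{Nested antecedents.}
Fix a symmetry $g$ occurring in $\Lambda$, and put $J=\{j\mid(j,g)\in\Lambda\}$. For $j\in J$ let
\[
W_j:=\{y_1,\dots,y_{j-1}\}\cup\bigcup_{i\in J,\ i\le j}D_i,
\qquad
e_j:=\bigwedge_{v\in W_j}(v\leftrightarrow g(v)).
\]
We claim that $\psi_{j,g}$ equals $e_j\to(y_j\to g(y_j))$. The latter formula has a stronger antecedent, so it suffices to show that every $p$ violating $\psi_{j,g}$ satisfies $e_j$. For $i\le j$, the topological order gives $D_i=D_j$ or $D_j\not\subseteq D_i$. Hence $p$ and $\hat g(p)$ agree on $W_j$ by~\eqref{eq:viol} and Lemma~\ref{lem:two}(ii), as required.

\paragraph{Size.}
The sets $W_j$ grow with $j$. So one running conjunction of at most $|X|+|Y|$ comparisons computes all the $e_j$ for $g$, and each $j\in J$ needs a constant number of further gates. Only images $g(v)$ occurring in $\psi$ are used. Summing over the $r$ symmetries, we obtain a circuit for $\psi$ with $O(r(|X|+|Y|)+S)$ gates.

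\paragraph{Clauses.}
Apply the Tseitin transformation~\cite{Tse68}. Each gate receives a fresh existential variable, and at most four clauses of width at most three equate this variable with the value of the gate. Its dependency set is the union of those of the gate's inputs, where a universal input $x$ contributes $\{x\}$. Finally, add a unit clause for the output. By induction along the circuit, each $s\in\Sk(P)$ has exactly one extension to $P^+$ that satisfies the gate clauses, and this extension satisfies the unit clause if and only if $[P.\psi]_s=1$. We thus have a CNF encoding of $\psi$ whose size is linear in the number of gates, which completes the proof of Theorem~\ref{thm:main}.

\end{document}
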